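\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\hV}{\widehat{V}}

\begin{document}

\begin{flushleft}
{\LARGE\bf The space requirement of $m$-ary search trees:
a short proof of the Fill--Kapur theorem\par}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

\noindent{\bf Abstract.}
Fix $m\ge 27$ and let $X_n$ be the number of nodes of a random $m$-ary search
tree with $n$ keys. Fill and Kapur proved that, after linear centering, $X_n$
is within $o(n^{\Re\lambda_2})$ of $2\Re[n^{\lambda_2}Y]$ in the minimal $L^2$
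metric. Here $\lambda_2$ is a complex constant and the law of $Y$ is the fixed
point of a smoothing transform. We give a short proof, based on one polynomial
attached to the leaves of the tree. It constructs $Y$ from the tree itself and
gives the approximation in $L^2$, with a rate. Neither the asymptotics of the
mean nor the almost sure expansion of Chauvin and Pouyanne is assumed; both
follow from the proof.

\section{Introduction}

We first recall how an \emph{$m$-ary search tree} grows from a sequence of
distinct real numbers, called \emph{keys}.
\begin{enumerate}[(i)]
\item Initially the tree consists of one empty node, the root.
\item A node that receives its $(m-1)$st key becomes \emph{full}. It then
acquires $m$ empty children, one for each of the $m$ intervals determined by
its keys.
\item A new key starts at the root, passes from each full node to the child
whose interval contains it, and is stored in the first node it meets that is
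not full.
\end{enumerate}
The nodes that are not full, including the empty ones, are the \emph{leaves}.
The \emph{space requirement} $X_n$ counts all nodes after $n$ insertions. For
instance, when $m=3$ the keys $4,2,6,1,5,3$ produce a root $\{2,4\}$ with
children $\{1\}$, $\{3\}$, $\{5,6\}$. The last child has three empty children,
so $X_6=7$.

Throughout, the keys $U_1,U_2,\dots$ are independent and uniform on $(0,1)$.
All relative orders of the first $n$ keys are then equally likely, which is the
\emph{random permutation model}.

In this model $X_n$ is asymptotically normal for $3\le m\le 26$, by work of
Mahmoud and Pittel~\cite{MP} and Lew and Mahmoud~\cite{LM}. For $m\ge27$, Chern
and Hwang~\cite{CH} showed that the standardized space requirement has no limit
law. Chauvin and Pouyanne~\cite{CP} found that it oscillates with a random
amplitude and phase, and Fill and Kapur~\cite{FK} determined the joint law of
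these two quantities. Our purpose is to give a simpler proof of the theorem of
Fill and Kapur, which is contained in Theorem~\ref{thm:main} below.

\section{Summary}

Fix $m\ge27$. Let $\lambda_1,\dots,\lambda_{m-1}$ be the roots of
\[
\phi(z):=(z+1)\cdots(z+m-1)-m!,
\]
arranged by nonincreasing real part, with the upper member of each conjugate
pair first. The following facts are classical; see \cite[\S3.3]{Mah}
and~\cite{CH}. The roots are simple, distinct roots with equal real parts are
conjugate, and
\begin{equation}\label{eq:roots}
\lambda_1=1,\qquad
\lambda_2=\overline{\lambda_3}=\sigma+i\tau
\quad\text{with }\tfrac12<\sigma<1\text{ and }\tau>0,\qquad
\Re\lambda_4<\sigma .
\end{equation}
These facts, which are also quoted in~\cite{FK}, are all that we use beyond
textbook analysis and probability. Put
\[
c_j:=\frac{m!}{\lambda_j\,\phi'(\lambda_j)},\qquad
\mu:=\frac{c_2}{\Gamma(1+\lambda_2)},\qquad
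V_n:=X_n-\frac{n+1}{H_m-1},
\]
where $H_m:=\sum_{r=1}^m 1/r$. Since $\phi'(1)=m!\,(H_m-1)$, we have
$c_1=1/(H_m-1)$. The expansion of Chauvin and Pouyanne~\cite{CP} says that, for
some complex random variable $\Lambda$,
\begin{equation}\label{eq:CP}
V_n=2\Re[n^{\lambda_2}\Lambda]+n^\sigma\epsilon_n,
\qquad \epsilon_n\to0\ \text{ a.s.\ and in }L^2 .
\end{equation}

Let $\mathbf S=(S_1,\dots,S_m)$ list, from left to right, the lengths of the
intervals into which $U_1,\dots,U_{m-1}$ cut $(0,1)$. Write $\cM_2(\mu)$ for the
set of square-integrable laws on $\mathbb C$ with mean $\mu$, and consider on
this set the transform
\[
T:\ \cL(W)\longmapsto\cL\Bigl(\sum_{k=1}^m S_k^{\lambda_2}W_k\Bigr),
\]
where $\mathbf S,W_1,\dots,W_m$ are independent and each $W_k$ has the law
$\cL(W)$ of $W$. The distance $d_2(F,G)$ between two laws is the infimum of
$\|A-B\|_2$ over all pairs $(A,B)$ with marginals $F$ and $G$. Applied to random
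variables, $d_2$ refers to their laws.

\begin{theorem}\label{thm:main}
Let $m\ge27$.
\begin{enumerate}[(a)]
\item The transform $T$ has exactly one fixed point in $\cM_2(\mu)$.
\item There is a random variable $Y$ with this law, determined by the growing
tree, such that $\hV_n:=2\Re[n^{\lambda_2}Y]$ satisfies
\[
d_2(V_n,\hV_n)\le\|V_n-\hV_n\|_2=O(n^\beta)
\quad\text{whenever }\beta>\tfrac12\text{ and }\beta\ge\Re\lambda_4 .
\]
In particular, $d_2(V_n,\hV_n)=o(n^\sigma)$.
\item The expansion~\eqref{eq:CP} holds with $\Lambda=Y$, and any $\Lambda$ for
which it holds equals $Y$ almost surely.
\end{enumerate}
\end{theorem}

The main theorem of~\cite{FK} consists of (a), the estimate
$d_2(V_n,\hV_n)=o(n^\sigma)$, and the equality $\cL(\Lambda)=\cL(Y)$. There
$\mu$ is defined as the coefficient of $n^{\lambda_2}$ in the expansion of
$\E V_n$. We check at the end that the two definitions agree.

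\begin{remark}
Two methods have been used for results of this kind. The first is the
contraction method of~\cite{FK}, later applied to related problems
in~\cite{JN,KN,CFHN}. It starts from an expansion of the mean and a fixed point
theorem, and then derives and solves a recursive inequality for the distances.
In~\cite{FK} this takes optimal couplings, binomial tail bounds and an
asymptotic transfer theorem. None of these steps is needed here.

The second method treats the leaves as a P\'olya urn. A spectral analysis of
the replacement matrix gives martingale limits~\cite{CP,Jan04,Pou}. Splitting
the process then gives a system of equations for their laws, one for each
colour. See \cite[Theorem~3.9]{Jan04} and~\cite{CLP} for this step in continuous
time, and~\cite{CMP,Mai} in discrete time.

Our proof is closest to the second method and borrows from it. The martingales
are those of~\cite{CP}, written out in \cite[\S2.2]{CLP}. Passing to the limit
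in a split is the idea of the papers just cited. The second-moment bounds are
scalar forms of a standard urn argument~\cite{BH,Jan20}, and uniqueness comes
from R\"osler's contraction estimate~\cite{Ros}. The simplification is to regard
all the eigenforms of the urn as values of one polynomial, whose value at $0$
counts the leaves. One partial fraction expansion then replaces the spectral
analysis and gives a pathwise counterpart of the exact mean formula
of~\cite{MP}. The polynomial is also additive over the subtrees of the root, so
$T$ appears directly, with no continuous-time embedding and no system of
equations.
\end{remark}

After two preliminary lemmas, Section~\ref{sec:fixed} constructs $Y$ and
proves~(a). Section~\ref{sec:bounds} proves (b) and~(c).

\section{Proofs}

For $j\ge0$ let
\[
g_j(z):=\prod_{r=1}^j\Bigl(1+\frac zr\Bigr).
\]
Thus $g_0=1$, $g_j(0)=1$ and $g_j(1)=j+1$, and the equation $\phi(\lambda)=0$
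says that $g_{m-1}(\lambda)=m$. Give a leaf holding $j$ keys the \emph{weight}
$g_j(z)$, and define
\[
Z_n(z):=\text{the total weight of the leaves after $n$ insertions}.
\]
This is a polynomial with real coefficients and degree at most $m-2$. We have
$Z_0=1$, and $Z_n(0)$ is the number of leaves. The first $n$ keys cut $(0,1)$
into $n+1$ \emph{gaps}. Each gap directs the next key to one leaf, and exactly
$j+1$ gaps lead to a given leaf with $j$ keys. In particular $Z_n(1)=n+1$.

\begin{lemma}\label{lem:identity}
For every $n\ge0$,
\begin{equation}\label{eq:identity}
V_n=2\Re[c_2Z_n(\lambda_2)]+\sum_{j=4}^{m-1}c_jZ_n(\lambda_j)-\frac1{m-1}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\deg Z_n<\deg\phi$ and the roots of $\phi$ are simple,
\[
\frac{Z_n(z)}{\phi(z)}
=\sum_{j=1}^{m-1}\frac{Z_n(\lambda_j)}{\phi'(\lambda_j)(z-\lambda_j)}.
\]
Set $z=0$ and multiply by $-m!$. As $\phi(0)=-(m-1)\,(m-1)!$, this gives
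\[
\frac m{m-1}\,Z_n(0)=\sum_{j=1}^{m-1}c_jZ_n(\lambda_j).
\]
Counting the children of full nodes gives $X_n-1=m(X_n-Z_n(0))$, so the left
side is $X_n+1/(m-1)$. On the right, the first term is $(n+1)/(H_m-1)$ and the
next two are conjugate.
\end{proof}

Let $\cF_n$ be the $\sigma$-field generated by the relative order of
$U_1,\dots,U_n$. The polynomial $Z_n$ is $\cF_n$-measurable.

\begin{lemma}\label{lem:step}
For every root $\lambda$ of $\phi$ and every $n\ge1$,
\begin{equation}\label{eq:step}
Z_n(\lambda)=\Bigl(1+\frac\lambda n\Bigr)Z_{n-1}(\lambda)+\xi_n,
\qquad \E[\xi_n\mid\cF_{n-1}]=0,\qquad |\xi_n|\le C,
\end{equation}
where the constant $C$ depends only on $m$.
\end{lemma}

\begin{proof}
If the $n$th key enters a leaf with $j$ keys, the total weight at $\lambda$
changes by
\[
g_{j+1}(\lambda)-g_j(\lambda)=\frac{\lambda\,g_j(\lambda)}{j+1}.
\]
This is true also when $j=m-2$: the leaf is then replaced by $m$ empty leaves,
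of total weight $m=g_{m-1}(\lambda)$. Given $\cF_{n-1}$, the rank of $U_n$ among
the first $n$ keys is uniform, so the leaf in question is chosen with
probability $(j+1)/n$. Summing over the leaves shows that the change has
conditional mean $\lambda Z_{n-1}(\lambda)/n$. Finally, $\xi_n$ is the change
minus its conditional mean, and the change lies in a fixed finite set.
\end{proof}

\subsection{Fixed point}\label{sec:fixed}

In this subsection $\lambda:=\lambda_2$, and $Z_n$ and $g_n$ stand for their
values at $\lambda$.

\begin{lemma}\label{lem:limit}
The limit $Y:=\lim_n c_2n^{-\lambda}Z_n$ exists almost surely. Its law belongs
to $\cM_2(\mu)$, and $\|c_2Z_n-n^\lambda Y\|_2=O(n^{1/2})$.
\end{lemma}

\begin{proof}
The numbers $g_n$ are nonzero, and by Stirling's formula
\begin{equation}\label{eq:gamma}
g_n=\frac{\Gamma(n+1+\lambda)}{n!\,\Gamma(1+\lambda)}
=\frac{n^\lambda}{\Gamma(1+\lambda)}\bigl(1+O(1/n)\bigr).
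\end{equation}
Dividing~\eqref{eq:step} by $g_n=(1+\lambda/n)g_{n-1}$ shows that
$Z_n/g_n=1+\sum_{k=1}^n\xi_k/g_k$. This is a martingale whose $k$th increment is
bounded by a constant times $k^{-\sigma}$. Since $2\sigma>1$, it converges
almost surely and in $L^2$ to a limit $W$ of mean $1$. By orthogonality of the
increments,
\[
\|Z_n-g_nW\|_2^2=O\Bigl(n^{2\sigma}\sum_{k>n}k^{-2\sigma}\Bigr)=O(n).
\]
By~\eqref{eq:gamma} we have $c_2g_n=\mu n^\lambda+O(n^{\sigma-1})$, so the lemma
holds with $Y=\mu W$.
\end{proof}

\begin{lemma}\label{lem:fixed}
The law of $Y$ is the unique fixed point of $T$ in $\cM_2(\mu)$.
\end{lemma}

\begin{proof}
The keys of the root cut $(0,1)$ into $m$ intervals. Describe each later key by
the index of its interval and its relative position in that interval. Given the
root keys and all the indices, the relative positions are independent and
uniform on $(0,1)$. Let $J_k=J_k(n)$ count the keys among $U_m,\dots,U_n$ with
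index $k$. The strong law of large numbers, applied conditionally on
$\mathbf S$, gives $J_k/n\to S_k>0$ almost surely. Grouping the relative
positions by index, in order of arrival, therefore yields $m$ infinite sequences
of independent uniform keys, independent of one another and of $\mathbf S$.

Define $Z^{(k)}_j$ and $Y_k$ from the $k$th sequence as $Z_j$ and $Y$ were
defined from $(U_n)$. Then $Y_1,\dots,Y_m$ are independent copies of $Y$,
independent of $\mathbf S$. Once the root is full, each leaf lies in one of its
subtrees, so $Z_n=\sum_kZ^{(k)}_{J_k}$. For large $n$ we may write this as
\[
c_2n^{-\lambda}Z_n
=\sum_{k=1}^m\Bigl(\frac{J_k}n\Bigr)^{\lambda}\,c_2J_k^{-\lambda}Z^{(k)}_{J_k}.
\]
Each $J_k$ tends to infinity, so Lemma~\ref{lem:limit} gives
$Y=\sum_kS_k^\lambda Y_k$ almost surely. Hence $\cL(Y)$ is a fixed point.

Suppose that $F,G\in\cM_2(\mu)$ are both fixed points. Take any pair $(A,B)$
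with these marginals, and independent copies $(A_k,B_k)$ of it, independent of
$\mathbf S$. The differences $A_k-B_k$ have mean zero, so
\[
d_2(F,G)^2\le\E\Bigl|\sum_{k=1}^mS_k^\lambda(A_k-B_k)\Bigr|^2
=\rho\,\|A-B\|_2^2,
\qquad \rho:=\E\sum_{k=1}^mS_k^{2\sigma}.
\]
Here $\rho<1$, because $2\sigma>1$, $0<S_k<1$ and $\sum_kS_k=1$. Taking the
infimum over $(A,B)$ gives $d_2(F,G)^2\le\rho\,d_2(F,G)^2$, whence $F=G$.
\end{proof}

\subsection{$d_2$ bounds}\label{sec:bounds}

It remains to bound the terms with $j\ge4$ in~\eqref{eq:identity}.

\begin{lemma}\label{lem:rest}
Let $\lambda$ be a root of $\phi$, and let $\beta>1/2$ and $\beta\ge\Re\lambda$.
Then $Z_n(\lambda)=O(n^\beta)$, both in $L^2$ and almost surely.
\end{lemma}

\begin{proof}
Put $p_n:=\prod_{k=1}^n(1+2\beta/k+|\lambda|^2/k^2)$. Then
$\ln p_n=2\beta\ln n+O(1)$, so $\sum_n1/p_n<\infty$. Since
$|1+\lambda/n|^2\le p_n/p_{n-1}$, Lemma~\ref{lem:step} gives
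\[
\E\bigl[\,|Z_n(\lambda)|^2\bigm|\cF_{n-1}\bigr]
\le\frac{p_n}{p_{n-1}}\,|Z_{n-1}(\lambda)|^2+C^2 .
\]
Thus $|Z_n(\lambda)|^2/p_n+C^2\sum_{k>n}1/p_k$ is a nonnegative supermartingale.
It is therefore bounded in mean and almost surely bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) is Lemma~\ref{lem:fixed}. By Lemma~\ref{lem:identity},
\begin{equation}\label{eq:error}
V_n-\hV_n=2\Re\bigl[c_2Z_n(\lambda_2)-n^{\lambda_2}Y\bigr]
+\sum_{j=4}^{m-1}c_jZ_n(\lambda_j)-\frac1{m-1}.
\end{equation}
Lemmas~\ref{lem:limit} and~\ref{lem:rest} bound the $L^2$ norm of the right side
by $O(n^\beta)$, and~\eqref{eq:roots} allows us to choose $\beta<\sigma$. This
proves~(b). The same two lemmas show that the right side is $o(n^\sigma)$ almost
surely, so~\eqref{eq:CP} holds with $\Lambda=Y$.

If $\Lambda$ is any random variable satisfying~\eqref{eq:CP}, then
$D:=\Lambda-Y$ satisfies $\Re[n^{i\tau}D]\to0$ almost surely. Along
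$n=\lfloor e^{(\theta+2\pi k)/\tau}\rfloor$, $k\to\infty$, we have
$n^{i\tau}\to e^{i\theta}$. Taking $\theta=0$ and $\theta=\pi/2$ gives $D=0$
almost surely, which proves~(c).

Finally, taking expectations in~(b) gives
$\E V_n=2\Re[\mu n^{\lambda_2}]+o(n^\sigma)$. The same two subsequences show
that only one constant $\mu$ has this property, so our $\mu$ is that
of~\cite{FK}.
\end{proof}

\begin{remark}
In a remark, Fill and Kapur indicate the bound
$O(n^{\Re\lambda_4})+O(n^{\sigma-1/8}(\log n)^{1/4})$ for $d_2(V_n,\hV_n)$.
Part~(b) implies this bound when $\sigma>5/8$; we make no claim about exponents
at or below $1/2$. They also suggest that $n^{\Re\lambda_4}$ is the exact rate
for large $m$. In fact, whenever $\Re\lambda_4>1/2$,
\[
0<\limsup_{n\to\infty}\,n^{-\Re\lambda_4}\,d_2(V_n,\hV_n)<\infty .
\]
The upper bound is~(b). For the lower bound, note that $\phi$ increases on
$(-1,\infty)$, so $\lambda_4$ is not real. Hence
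$\lambda_5=\overline{\lambda_4}$ and $\Re\lambda_6<\Re\lambda_4$.
Lemma~\ref{lem:step} gives $\E Z_n(\lambda_4)=g_n(\lambda_4)$. Taking
expectations in~\eqref{eq:error}, and bounding the other terms by
Lemmas~\ref{lem:limit} and~\ref{lem:rest}, we obtain
\[
d_2(V_n,\hV_n)\ge|\E V_n-\E\hV_n|
=2\,\Bigl|\Re\frac{c_4\,n^{\lambda_4}}{\Gamma(1+\lambda_4)}\Bigr|
+o(n^{\Re\lambda_4}).
\]
Since $c_4\ne0$, the subsequence argument above shows that this is not
$o(n^{\Re\lambda_4})$.
\end{remark}

\begin{thebibliography}{99}\small

\bibitem{BH} Z.-D. Bai and F. Hu.
Asymptotics in randomized urn models.
\emph{Ann. Appl. Probab.} 15 (2005), 914--940.

\bibitem{CLP} B. Chauvin, Q. Liu and N. Pouyanne.
Limit distributions for multitype branching processes of $m$-ary search trees.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 50 (2014), 628--654.
arXiv:1112.0256.

\bibitem{CMP} B. Chauvin, C. Mailler and N. Pouyanne.
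Smoothing equations for large P\'olya urns.
\emph{J. Theoret. Probab.} 28 (2015). arXiv:1302.1412.

\bibitem{CP} B. Chauvin and N. Pouyanne.
$m$-ary search trees when $m\ge27$: a strong asymptotics for the space
requirements.
\emph{Random Structures Algorithms} 24 (2004), 133--154.

\bibitem{CFHN} H.-H. Chern, M. Fuchs, H.-K. Hwang and R. Neininger.
Dependence and phase changes in random $m$-ary search trees.
\emph{Random Structures Algorithms} 50 (2017). arXiv:1501.05135.

\bibitem{CH} H.-H. Chern and H.-K. Hwang.
Phase changes in random $m$-ary search trees and generalized quicksort.
\emph{Random Structures Algorithms} 19 (2001), 316--358.

\bibitem{FK} J. A. Fill and N. Kapur.
The space requirement of $m$-ary search trees: distributional asymptotics for
$m\ge27$. arXiv:math/0405144 (2004).

\bibitem{Jan04} S. Janson.
Functional limit theorems for multitype branching processes and generalized
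P\'olya urns.
\emph{Stochastic Process. Appl.} 110 (2004), 177--245.

\bibitem{Jan20} S. Janson.
Mean and variance of balanced P\'olya urns.
\emph{Adv. in Appl. Probab.} 52 (2020). arXiv:1602.06203.

\bibitem{JN} S. Janson and R. Neininger.
The size of random fragmentation trees.
\emph{Probab. Theory Related Fields} 142 (2008). arXiv:math/0609350.

\bibitem{KN} M. Knape and R. Neininger.
P\'olya urns via the contraction method.
\emph{Combin. Probab. Comput.} 23 (2014). arXiv:1301.3404.

\bibitem{LM} W. Lew and H. M. Mahmoud.
The joint distribution of elastic buckets in multiway search trees.
\emph{SIAM J. Comput.} 23 (1994), 1050--1074.

\bibitem{Mah} H. M. Mahmoud.
\emph{Evolution of Random Search Trees}. Wiley, New York, 1992.

\bibitem{MP} H. M. Mahmoud and B. Pittel.
Analysis of the space of search trees under the random insertion algorithm.
\emph{J. Algorithms} 10 (1989), 52--75.

\bibitem{Mai} C. Mailler.
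Describing the asymptotic behaviour of multicolour P\'olya urns via smoothing
systems analysis. arXiv:1407.2879.

\bibitem{Pou} N. Pouyanne.
An algebraic approach to P\'olya processes.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 44 (2008), 293--323.

\bibitem{Ros} U. R\"osler.
A fixed point theorem for distributions.
\emph{Stochastic Process. Appl.} 42 (1992), 195--214.

\end{thebibliography}

\end{document}
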